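\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{conjecture}[subsubsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{para}[subsubsection]{}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\A}{\mathbf A}
\newcommand{\T}{\mathbf T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
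\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\wH}{\widetilde H}

\title[Reciprocity over $p$-extensions of CM fields]{Automorphic Galois representations over $p$-extensions of CM fields, one $p$-adic digit at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a suitable Galois $p$-extension of a CM field, such as $\Q(\zeta_3,\sqrt[3]{3})$ for $p=3$. We prove that reciprocity over $L$ improves itself: Galois determinants modulo $p^j$ for one larger general linear group give Galois determinants to strictly higher precision for $\GL_n$. We deduce the existence of $p$-adic Galois representations for regular algebraic cuspidal representations of $\GL_n(\A_L)$ with generic reduction, without self-duality, under one hypothesis that does not mention Galois representations: a Hecke operator that acts nilpotently on mod $p$ cohomology is divisible by $p$. We do not prove this hypothesis.
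\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Let $L$ be a number field, let $p$ be a prime, and fix an isomorphism $\iota\colon\overline\Q_p\to\mathbf C$. A regular algebraic cuspidal automorphic representation $\pi$ of $\GL_n(\A_L)$ has a Hecke polynomial $P_{\pi,w}(X)\in\overline\Z_p[X]$ at each unramified place $w\nmid p$. The following is a case of a conjecture of Clozel \cite{Clo90}.

\begin{conjecture}\label{conj}
There is a continuous semisimple representation $r_{\pi,\iota}\colon G_L\to\GL_n(\overline\Q_p)$ such that $\det(X-r_{\pi,\iota}(\Frob_w))=P_{\pi,w}(X)$ for almost all $w$.
\end{conjecture}

The results closest to ours are the following.
\begin{itemize}
\item For $L$ totally real or CM, the conjecture was proved by Harris--Lan--Taylor--Thorne \cite{HLTT} and by Scholze \cite{Sch15}. Local-global compatibility up to semisimplification is due to Varma \cite{Var24} away from $p$, and to A'Campo--Hevesi--Thorne--Whitmore \cite{AHTW} at $p$.
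\item For $L$ a quadratic extension of a totally real field, certain essentially self-dual $\pi$ can be induced into the coherent cohomology of a Shimura variety. See \cite[\S2.7]{BCGP} for $n=2$.
\item Smith theory transfers Hecke eigenvalues modulo $p$ to a group from the fixed subgroup of an automorphism of order $p$. This was used by Ash \cite{Ash03} and Clozel \cite{Clo14}, and developed in general by Treumann--Venkatesh \cite{TV16}. It needs no Shimura variety, but by itself it gives nothing modulo $p^2$.
\end{itemize}
We know of no construction in characteristic zero for a general $\pi$ over a complex cubic field or its Galois closure, even for $n=2$ and a single $p$. The difficulty is that the induction of $\pi$ to the maximal CM or totally real subfield has singular infinitesimal character, and so is not cohomological. In this paper we show how the characteristic $p$ transfer can be used repeatedly, on groups of increasing rank, to gain one power of $p$ each time.

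\subsection{Results of this paper}
We work with the following fields.

\begin{definition}\label{def_adm}
An extension $L/F$ is \emph{admissible} if:
\begin{enumerate}
\item $F$ is a CM field containing $\zeta_p$ and an imaginary quadratic field;
\item $L/F^+$ is Galois and unramified at the finite places prime to $p$, and $d=[L:F]$ is a power of $p$;
\item each prime $q\ne p$ that ramifies in $F$ splits in some imaginary quadratic subfield of $F$.
\end{enumerate}
\end{definition}

Examples in which $L$ is not CM are $\Q(\zeta_3,\sqrt[3]3)/\Q(\zeta_3)$ for $p=3$ and $\Q(i,\sqrt[4]2)/\Q(\zeta_8)$ for $p=2$. We fix an admissible extension for the rest of the paper.

The following notions are defined in \S\ref{sec_systems}. Tame levels are indexed by finite sets $\Sigma$ of primes; they include Iwahori level above $\Sigma$. We use Hecke operators at a set $\cS$ of places of $L$ of density one. The algebra $\T_N(\Sigma)$ is the reduced, $p$-torsion-free completed Hecke algebra of $\GL_N/L$, with Eisenstein eigensystems included and with the $p$-torsion in the determinant removed. A maximal ideal is \emph{generic} if, at all places above some completely split prime, the Hecke polynomials have distinct roots. We consider two statements, each for all $\Sigma$ and all generic maximal ideals $\m$ of $\T_N(\Sigma)$:
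\begin{description}
\item[$G(N,j)$] There is a Galois determinant with values in $\T_N(\Sigma)_\m/p^j$ whose Frobenius polynomials at $\cS$ are the Hecke polynomials.
\item[$S(N)$] A Hecke operator that acts nilpotently on the completed mod $p$ cohomology of $\GL_N/L$ and its Levi subgroups is divisible by $p$ in $\T_N(\Sigma)_\m$.
\end{description}
The statement $G(N,0)$ is empty. Our main theorem is unconditional.

\begin{theorem}\label{thm_intro}
Let $n\ge1$ and $j\ge0$, and suppose that $G(2dn+1,j)$ holds.
\begin{enumerate}
\item Let $\pi$ be a regular algebraic cuspidal representation of $\GL_n(\A_L)$ of tame level $\Sigma$, with Hecke eigenvalues in a $p$-adic integer ring $\cO$ and with generic reduction modulo its uniformizer $\varpi$. Then there is a Galois determinant with values in $\cO/p^j\varpi$ whose Frobenius polynomials at $\cS$ are the $P_{\pi,w}$.
\item If $S(n)$ holds, then so does $G(n,j+1)$.
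\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor_intro}
Let $\pi$ be as in Theorem \ref{thm_intro}, and put $N_0=n$ and $N_{k+1}=2dN_k+1$. If $S(N_k)$ holds for $1\le k\le j$, then $\pi$ has a Galois determinant modulo $p^j\varpi$. If $S(N_k)$ holds for all $k\geq 1$, then there is a continuous semisimple representation
\[ r_{\pi,\iota}\colon G_L\to\GL_n(\overline\Q_p), \]
unramified outside $p$ and $\Sigma$, with $\det(X-r_{\pi,\iota}(\Frob_w))=P_{\pi,w}(X)$ for all $w\in\cS$.
\end{corollary}

There is no condition of self-duality, none at $p$, and none on the residual image beyond genericity.

\begin{para}
Here is the idea of the proof. Twist $\pi$ by a family of characters, and form the Eisenstein eigensystem $\Pi$ whose blocks are the conjugates of this twist under $\Gal(L/F)$ and their conjugate duals. It ought to be a base change from $F$, and Smith theory shows that it is one modulo $p$. Using the boundary of the unitary Shimura variety, as in \cite{Sch15,AHTW}, we find that $\Pi$ is congruent modulo $p$ to a $p$-torsion-free family of base changes of classical forms over $F$. That family has Galois representations.

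Now let $t$ be a relation between Hecke operators that the existence of Galois representations would impose. If reciprocity holds modulo $p^j$ in the larger rank, then $t=p^js$ for a Hecke operator $s$. Since $t$ vanishes on the classical family, so does $s$. The congruence makes $s(\Pi)$ vanish modulo $\varpi$, so $t(\Pi)$ vanishes modulo $p^j\varpi$. Finally, the twisting variable lets us separate the block $\pi$ from the others with no loss of precision.
\end{para}

\subsection{Remarks}
We fall short of Conjecture \ref{conj}. We can prove $S(N)$ only for $N=1$, so no new characteristic zero representation is constructed unconditionally here. Even under $S(N)$ we obtain compatibility only at a set of places of density one, and we prove nothing at $p$. The case $j=0$ of Theorem \ref{thm_intro}(1) is what the method of \cite{TV16} gives when combined with the known theory over CM fields, and we claim no novelty for it. Our contribution is the step from $j$ to $j+1$.

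The statement $S(N)$ holds if $\T_N(\Sigma)_\m/p$ is reduced and is a quotient of the Hecke algebra of mod $p$ cohomology. This is suggested by the expectation that completed Hecke algebras are deformation rings with generically unobstructed special fibres; compare \cite{CE12}. Our choices of tame level and determinant remove the two evident sources of nilpotents, namely inertial types and determinants of $p$-power order. We offer this only as motivation.

Admissibility can often be arranged by base change. Suppose that $L_0$ is a cubic field and $p=3$, or that $L_0$ is quadratic over a totally real or CM field and $p=2$. Take the Galois closure over $\Q$ in the first case, and over the totally real subfield of the base in the second. Adjoin $\zeta_{4p}$, a solvable totally real field with large completions at the bad primes, and suitable imaginary quadratic fields, as in \cite[\S6.5]{ACC}. The result is admissible. We do not descend $r_{\pi,\iota}$ from this field to $L_0$.

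\subsection{Notation}
We write $F^+$ for the maximal totally real subfield of $F$ and $c$ for its complex conjugation. We put $\Gamma=\Gal(L/F^+)$, and let $s\colon\Gamma\to\{\pm1\}$ be the character with kernel $\Gal(L/F)$. The letter $E$ denotes a field with $F\subset E\subset L$. If $v$ is a finite place, then $k(v)$ is its residue field, $q_v=\#k(v)$, and $\Frob_v$ is a geometric Frobenius element. Since $\zeta_p\in F$, we have
\[ q_v\equiv1\pmod p\qquad\text{for every place $v\nmid p$ of $E$.} \]
Thus all normalizing powers of $q_v$ disappear modulo $p$.

Coefficient rings are commutative profinite $\Z_p$-algebras, their homomorphisms are continuous, and maximal ideals are open. Such a ring is the product of its localizations. The letter $\cO$ denotes the ring of integers of a finite extension of $\Q_p$. Determinants are those of Chenevier \cite{Che14}. We often use that a torsion-free profinite $\Z_p$-module is a product of copies of $\Z_p$. In particular, completed tensor products preserve injections between such modules.

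\section{Systems of Hecke eigenvalues}\label{sec_systems}

In this section we define the Hecke algebras that appear in Theorem \ref{thm_intro} and record the operations that they admit.

\subsection{Setup}

\begin{para}\label{para_levels}
A prime $q\ne p$ is \emph{allowed} if it splits in an imaginary quadratic subfield of $F$ and every place of $F^+$ above it splits completely in $L$. The letter $\Sigma$ denotes a finite set of allowed primes.

Given a composition $n=n_1+\dots+n_r$, consider the matrices in $\GL_n(\cO_{E_v})$ whose reduction is block upper triangular, with each diagonal block having determinant of $p$-power order in $k(v)^\times$. We call such a subgroup \emph{standard}. A \emph{tame level of type $\Sigma$} is a subgroup $K^p=\prod_{v\nmid p}K_v$ with $K_v$ standard above $\Sigma$ and $K_v=\GL_n(\cO_{E_v})$ elsewhere. There are finitely many of these.

An automorphic representation has \emph{tame level $\Sigma$} if it has non-zero vectors fixed by one of them. Every standard subgroup contains the one attached to $1+\dots+1$. The condition at a place above $\Sigma$ is therefore that the supercuspidal support consists of tame characters whose restrictions to the units have order prime to $p$.

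For neat $K=K^pK_p$ we write
\[ X_{n,K}(E)=\GL_n(E)\backslash\GL_n(\A_E)/KK_\infty\mathbf R_{>0}, \]
where $K_\infty$ is a maximal compact subgroup.
\end{para}

\begin{para}
Let $Z_\Sigma$ be the quotient of $\A_L^\times$ by the closure of the product of $L^\times L_\infty^\times$ and the tame level of type $\Sigma$ for $\GL_1$. We regard it as a quotient of $G_L$. It is the product of a finite group of order prime to $p$ and a finitely generated $\Z_p$-module $Z$, which does not depend on $\Sigma$. Put $\cA=Z/Z_\tors$, and let $a\colon G_L\to\cA$ be the projection. For $\gamma\in\Gamma$ define $a_\gamma=s(\gamma)\,\gamma\circ a$, so that $a_\gamma(\Frob_w)=s(\gamma)a(\Frob_{\gamma w})$.
\end{para}

\begin{lemma}\label{lem_distinct}
The homomorphisms $a_\gamma$ are non-zero and pairwise distinct.
\end{lemma}

\begin{proof}
The cyclotomic quotient of $\cA$ shows that $a_\gamma\neq0$, and that $a_\gamma\ne a_\delta$ if $s(\gamma)\ne s(\delta)$. It remains to see that $\Gal(L/F)$ acts faithfully on $\cA$. Over $\Q_p[\Gal(L/F)]$, the module $L\otimes\Q_p$ is free of rank $[F:\Q]$, while $\cO_L^\times\otimes\Q_p$ embeds in a free module of rank $[F:\Q]/2$. By class field theory, $\cA[1/p]$ contains the regular representation.
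\end{proof}

\begin{para}
Let $\cS=\cS_\Sigma$ be the set of places $w$ of $L$, prime to $p$ and $\Sigma$ and split over $F^+$, for which the elements $a_\gamma(\Frob_w)$ are non-zero and pairwise distinct. It is stable under $\Gamma$. By Lemma \ref{lem_distinct}, the last condition removes finitely many closed subgroups of infinite index, so $\cS$ has density one. We write $\cS_E$ for the set of places of $E$ below $\cS$.

Let $\cH_n(E)$ be the inverse limit of the finite quotient rings of the spherical Hecke algebra $\Z_p[T_{v,1},\dots,T_{v,n}^{\pm1}:v\in\cS_E]$. It acts on every Hecke module that is a union of finite ones. Put
\[ P_v(X)=\sum_{i=0}^n(-1)^iq_v^{i(i-1)/2}T_{v,i}X^{n-i}. \]
A homomorphism $\cH_n(E)\to A$ is the same thing as a family $P=(P_v)_{v\in\cS_E}$ of monic polynomials of degree $n$ over $A$ with unit constant terms. We call this a \emph{system} of degree $n$ over $E$.

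Systems can be multiplied. The dual $P^\vee$ is obtained by inverting the roots. For a polynomial $f$ and a unit $z$, we write $f\otimes z$ for the polynomial whose roots are those of $f$ multiplied by $z$, and we put $(P\otimes\chi)_v=P_v\otimes\chi(\Frob_v)$. Conjugation, base change and induction are defined by
\[ (P^\gamma)_w=P_{\gamma w},\qquad (P_L)_w=P_{w|_E},\qquad(\Ind_{E'}^EP)_v=\prod_{w\mid v}P_w. \]
\end{para}

\begin{definition}
A system $P$ over $L$ with values in $A$ is \emph{Galois} if there is a continuous $A$-valued determinant of $G_L$, unramified outside $p$ and $\Sigma$, such that $\Frob_w$ has characteristic polynomial $P_w$ for all $w\in\cS$.

Suppose that $A$ is local. Let $\ell$ be a prime that splits completely in $L$, all of whose places lie in $\cS$. A system over $E$ is \emph{generic at $\ell$} if $P_v$ is separable modulo $\m_A$ for every $v\mid\ell$. It is \emph{generic} if this holds for some such $\ell$.
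\end{definition}

As $\ell\equiv1\pmod p$, this is the genericity condition of \cite{CS24}.

\begin{lemma}\label{lem_glue}
If $A\to\prod_iA_i$ is injective and $P$ becomes Galois over each $A_i$, then $P$ is Galois over $A$.
\end{lemma}

\begin{proof}
We have a determinant over $\prod_iA_i$. Its characteristic polynomials have coefficients in the closed subring $A$, by the Chebotarev density theorem. It descends to $A$ by \cite[Corollary 1.14]{Che14}.
\end{proof}

\subsection{Automorphic systems}

\begin{para}\label{para_eigen}
An \emph{eigensystem} is a system $\cH_n(L)\to\cO$ that kills the annihilator of $\bigoplus_{K,m}H^*(X_{n,K}(L),\Z/p^m)$. Here $K^p$ runs over the tame levels of type $\Sigma$ and $K_p$ is arbitrary, subject to neatness.

Let $\mathcal V$ be a lattice in an algebraic representation, and let $K'\subset K$ be a normal subgroup, shrunk at $p$, that acts trivially on $\mathcal V/p^m$. If an ideal $J$ kills $H^*(X_{n,K'},\Z/p^m)$, then $J^{1+\dim X_{n,K}}$ kills $H^*(X_{n,K},\mathcal V/p^m)$, by the Hochschild--Serre spectral sequence. A regular algebraic cuspidal $\pi$ contributes to cohomology with such coefficients \cite{Clo90}. Hence $P_\pi$ is an eigensystem if $\pi$ has tame level $\Sigma$.

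The centre acts on cohomology through $Z_\Sigma$. So for an eigensystem $P$, the function $\Frob_w\mapsto(-1)^nP_w(0)$ extends to a continuous character $\det P$ of $Z_\Sigma$.
\end{para}

\begin{definition}
Let $\T'_n(\Sigma)$ be the quotient of $\cH_n(L)$ by the intersection of the kernels of all products of eigensystems of total degree $n$. Define $\T_n(\Sigma)$ in the same way, using only the products whose determinant is trivial on $Z_\tors$. A system is \emph{automorphic} if it factors through $\T_n'(\Sigma)$.
\end{definition}

By density of Frobenius elements, $\det P$ is a continuous character of $Z_\Sigma$ for every automorphic $P$. Fix a retraction $\mathrm{pr}\colon Z_\Sigma\to Z_\tors$, put $\psi=(\det P)^{-1}\circ\mathrm{pr}$, and define a system of degree $n+1$ by
\[ P^\sharp_w(X)=P_w(X)\,(X-\psi(\Frob_w)). \]
This construction commutes with change of coefficients. The character $\psi$ has $p$-power order, so it is trivial modulo every maximal ideal.

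\begin{lemma}\label{lem_aut}
Automorphic systems are stable under products, duality, conjugation by $\Gamma$, twisting by continuous characters of $Z_\Sigma$, and enlarging $\Sigma$. If $P$ is automorphic of degree $n$, then $P^\sharp$ factors through $\T_{n+1}(\Sigma)$.
\end{lemma}

\begin{proof}
In the universal case, the coefficient ring is a completed tensor product of rings $\T'_n(\Sigma)$ and $\Z_p\llbracket Z_\Sigma\rrbracket$. It embeds in a product of rings $\cO$, by means of products of eigensystems and characters of finite order. So it suffices to treat eigensystems and finite order twists.

Conjugation is induced by an isomorphism of the spaces. Twisting by $\chi$ is induced by cup product with $\chi\circ\det$ when $K_p$ is small, and the other levels are covered by the nilpotence argument of \ref{para_eigen}. Duality is induced by $g\mapsto{}^tg^{-1}$, up to a cyclotomic twist. At a new place above $\Sigma$, the standard subgroup with one block is normal of index prime to $p$ in $\GL_n(\cO_{L_w})$. The old cohomology is therefore a direct summand of the new. The last assertion holds because characters of $Z_\Sigma$ are eigensystems.
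\end{proof}

\subsection{Cohomological systems}

\begin{para}\label{para_modp}
Put $\wH_n(E)=\bigoplus_{K^p}\varinjlim_{K_p}H^*(X_{n,K}(E),\Fp)$, the sum being over tame levels of type $\Sigma$. Define $\wH_{n,c}(E)$ in the same way with compact supports. Multiplication of systems makes $\cH_n(E)$ act on
\[ \mathbf H_n(E)=\bigoplus_{n=n_1+\dots+n_r}\wH_{n_1}(E)\otimes\dots\otimes\wH_{n_r}(E). \]
We use two facts repeatedly.
\begin{enumerate}
\item If an ideal kills $\wH_n(E)$, then a power of it, independent of $K$, kills each $H^*(X_{n,K}(E),\Fp)$. This is again Hochschild--Serre.
\item The annihilator of $\bigotimes_i\wH_{n_i}(E)$ in $\widehat\bigotimes_i\cH_{n_i}(E)$ is the closed ideal generated by the annihilators of the factors. For finite modules this is linear algebra over $\Fp$, and one passes to the limit.
\end{enumerate}
\end{para}

\begin{definition}
A system of degree $n$ over $E$ is \emph{cohomological} if it kills every element of $\cH_n(E)$ that acts nilpotently on $\mathbf H_n(E)$. In particular it kills $p$.

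The statement $S(n)$ (resp.\ $G(n,j)$) is that, for all $\Sigma$ and all generic $\m$, the tautological system over $\T_n(\Sigma)_\m/p$ is cohomological (resp.\ the tautological system over $\T_n(\Sigma)_\m/p^j$ is Galois).
\end{definition}

For example, $\T_1(\Sigma)/p=\Fp\llbracket Z_\Sigma/Z_\tors\rrbracket$ is reduced, and $\Fp\llbracket Z_\Sigma\rrbracket$ acts faithfully in degree zero. So $S(1)$ holds.

\begin{lemma}\label{lem_coh}
The reduction modulo $\varpi$ of an eigensystem is cohomological. Cohomological systems over $L$ are stable under enlarging $\Sigma$ and under twisting by continuous characters of $Z_\Sigma/Z_\tors$.
\end{lemma}

\begin{proof}
The idempotent attached to the maximal ideal of an eigensystem acts non-trivially on some $H^*(X_{n,K},\Z/p^m)$. It therefore acts non-trivially on $H^*(X_{n,K},\Fp)$, and hence on $\wH_n(L)$. This proves the first assertion. Enlarging $\Sigma$ is handled as in Lemma \ref{lem_aut}.

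Let $\overline\T$ be the quotient of $\cH_n(L)$ acting faithfully on $\mathbf H_n(L)$, and let $Z'$ be a finite quotient of $Z_\Sigma$. Multiplication by the tautological function $\det\in H^0(X_{n,K},\Fp[Z'])$, in each tensor factor, is an automorphism of $\mathbf H_n(L)\otimes\Fp[Z']$. It conjugates the Hecke action into its twist by the tautological character. So the universal twist induces a homomorphism
\[ \overline\T\to\overline\T\,\widehat\otimes\,\Fp\llbracket Z_\Sigma/Z_\tors\rrbracket. \]
The second factor is a finite product of power series rings over finite fields. Thus a nilpotent element of the target has nilpotent coefficients in $\overline\T$, and a cohomological system kills all of them.
\end{proof}

\section{Automorphic induction in characteristic $p$}

This section transfers cohomological systems from $L$ to $F$. The argument is that of Treumann--Venkatesh \cite{TV16}, applied to conjugation by a Kummer generator. We give it in full because we need to control the tame level, and we need a nilpotence bound that is uniform in the level at $p$.

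\subsection{The statement}

\begin{prop}\label{prop_smith}
If $P$ is a cohomological system over $L$, then $\Ind_L^FP$ is a cohomological system over $F$.
\end{prop}

Since $\Gal(L/F)$ is a $p$-group, it suffices to treat a cyclic step $E'/E$ of degree $p$. By \ref{para_modp}(2), the proposition then follows from the next lemma.

\begin{lemma}
The map $\cH_{pn}(E)\to\cH_n(E')$ given by $P_v\mapsto\prod_{w\mid v}P_w$ carries a power of the annihilator of $\wH_{pn}(E)$ into the annihilator of $\wH_n(E')$.
\end{lemma}

\subsection{The proof}

\begin{para}
Write $E'=E(t)$ with $t^p=b\in E$. Let $G=\GL_{pn}$ be the group of $E$-linear automorphisms of $(E')^n$, and let $H=\operatorname{Res}_{E'/E}\GL_n$ be the centralizer of $t$. Given a tame level of type $\Sigma$ for $H$, choose $K\subset G(\A_E^\infty)$ as follows.
\begin{itemize}
\item At a place $v$ prime to $p$ and $\Sigma$, take the stabilizer of $(\cO_{E'}\otimes\cO_{E_v})^n$. As $v$ is unramified in $E'$, we have $t\in E_v^\times K_v$.
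\item A place $v$ above $\Sigma$ splits in $E'$. Take the standard subgroup obtained by concatenating the compositions at the places $w\mid v$. Again $t\in E_v^\times K_v$.
\item At $p$, take a small open compact subgroup normalized by $t$, such that $K$ is neat. These are cofinal, since $t^p$ is central.
\end{itemize}
Then $K^p$ is conjugate to a tame level of type $\Sigma$, and it meets $H$ in the given one. Choose $K_\infty$ so that the eigenspaces of $t$ are orthogonal, and put $U=KK_\infty\mathbf R_{>0}$.

Define $\tau\in G(\A_E)$ by taking $\tau_v$ to be a scalar $p$-th root of $b$ if $v\in\cS_E$ or $v\mid\infty$, and $\tau_v=t$ otherwise. Then $\tau$ normalizes $U$, and we have $\tau^p=b$ and $t^{-1}\tau\in U$. So right translation by $\tau$ defines an action of $C=\Z/p$ on $X=G(E)\backslash G(\A_E)/U$. Since $\tau$ is central at $\cS_E$, the algebra $\cH_{pn}(E)$ acts on the equivariant cohomology $H^*_C(X,\Fp)$.
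\end{para}

\begin{para}
The group $G(E)$ acts freely and properly on $\mathcal D=G(\A_E)/U$. Hence $X^C$ is a disjoint union of open and closed pieces, indexed by the conjugacy class of the element $g\in G(E)$ for which $x\tau=gx$, where $x\in\mathcal D$ lifts the fixed point. The piece with $g=t$ is $H(E)\backslash\mathcal D^t$, where $\mathcal D^t=\{x:x\tau=tx\}$.

The set $\mathcal D^t$ is a restricted product of local sets. At infinity it consists of the Hermitian forms, up to scaling, for which the eigenspaces of $t$ are orthogonal. At $v\in\cS_E$ it consists of the lattices that are direct sums of lattices in the eigenspaces. In both cases $H$ acts transitively. At the remaining places the local set is discrete. Thus the $H(\A_E)$-orbit of the base point is open and closed in $\mathcal D^t$. This identifies $X_H=X_{n,K\cap H}(E')$ with an open and closed subset of $X^C$.
\end{para}

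\begin{para}
Fix $k>\dim X$. The action of $C$ on $X-X^C$ is free, so restriction gives a surjection
\begin{equation}\label{eq_res}
H^k_C(X,\Fp)\twoheadrightarrow H^k_C(X_H,\Fp)=\bigoplus_iH^i(X_H,\Fp)\otimes H^{k-i}(C,\Fp).
\end{equation}
We claim that it is equivariant for the map in the lemma.

The operator $T_{v,i}$ is given by pullback and transfer along $C$-equivariant coverings $X\leftarrow Y\to X$, where $Y$ records a sublattice with quotient $k(v)^i$. The part of $Y$ lying over $X_H$ is the disjoint union of its fixed locus and a space $Y'$ on which $C$ acts freely. As $H^k_C(Y',\Fp)=0$, only the fixed locus contributes to the transfer. A sublattice is fixed exactly when it is the sum of its intersections with the eigenspaces of $t$. Therefore \eqref{eq_res} carries $T_{v,i}$ to
\[ \sum_{\sum i_w=i}\ \prod_{w\mid v}T_{w,i_w}. \]
Since $q_v\equiv1\pmod p$, it carries $P_v$ to $\prod_{w\mid v}P_w$, as claimed.

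Let $J$ be the annihilator of $\wH_{pn}(E)$. By \ref{para_modp}(1) and the spectral sequence $H^i(C,H^{i'}(X,\Fp))\Rightarrow H_C^{i+i'}(X,\Fp)$, a power of $J$ that does not depend on $K$ kills $H^k_C(X,\Fp)$. It therefore kills $H^*(X_H,\Fp)$. Passing to the limit over $K_p$ finishes the proof. \qed
\end{para}

\section{Congruences with classical forms over $F$}

Here we show that a generic cohomological system over $F$, multiplied by its conjugate dual, is a limit of classical systems. A congruence of this kind is the basis of \cite{Sch15}. We need it without any auxiliary tame level, so we deduce it from the vanishing theorem of Caraiani--Scholze and Koshikawa. (The quantitative vanishing theorem of \cite{AHTW} does not apply, because its constant is divisible by $p$ when $\zeta_p\in F$.)

\subsection{The statement}
Call a system over $F$ \emph{classical} if it is a product of systems $P_\pi$, with each $\pi$ regular algebraic, cuspidal, and of tame level $\Sigma$. Let $\fk_M\subset\cH_M(F)$ be the intersection of the kernels of the classical systems of degree $M$, and put $\mathbf K_M=\cH_M(F)/\fk_M$. This ring is $p$-torsion-free. The ideal $\fk_M$ is stable under duality. For a system $R$ over $F$, write $R^*=R\cdot(R^c)^\vee$.

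\begin{lemma}\label{lem_K}
If $Y$ is the tautological system over $\mathbf K_M$, then $Y_L$ is automorphic and Galois.
\end{lemma}

\begin{proof}
By the definitions and Lemma \ref{lem_glue}, it suffices to treat $(P_\pi)_L$. It is Galois by \cite{HLTT}. By \cite{AC89}, the base change of $\pi$ to $L$ is an isobaric sum of cuspidal representations. Each summand is regular algebraic after a twist by a half-integral power of $|\det|$, and has tame level $\Sigma$ by \ref{para_levels}. So $(P_\pi)_L$ is a product of eigensystems.
\end{proof}

\begin{prop}\label{prop_lift}
Let $R$ be a cohomological system of degree $M$ over $F$ with values in a local ring. If $R^*$ is generic, then $R^*$ factors through $\mathbf K_{2M}$.
\end{prop}

\subsection{The unitary group}

\begin{para}
Let $\widetilde G$ be the quasi-split unitary group in $2M$ variables for $F/F^+$, whose Siegel Levi subgroup is $\operatorname{Res}_{F/F^+}\GL_M$. Put $f=[F^+:\Q]$. Its locally symmetric spaces $\widetilde X$ have complex dimension $D=fM^2$. We use tame levels that are standard above $\Sigma$, where $\widetilde G$ is a general linear group, and hyperspecial elsewhere. Every tame level of type $\Sigma$ for $\GL_M$ is the intersection of one of these with the Levi subgroup.

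Each $v\in\cS_F$ gives an isomorphism $\widetilde G(F^+_v)\cong\GL_{2M}(F_v)$, so $\cH_{2M}(F)$ acts on the cohomology of $\widetilde X$ and of its Borel--Serre boundary $\partial\widetilde X$. Fix $\ell$, and let the subscript $\mathrm{gen}$ denote the sum of the localizations at the maximal ideals that are generic at $\ell$. We use the following known results. A tilde on $H$ denotes the direct limit over the level at $p$, with $\Fp$-coefficients.
\begin{enumerate}
\item[(a)] $H^i(\widetilde X,\Fp)_{\mathrm{gen}}=0$ for $i<D$, and $H^i_c(\widetilde X,\Fp)_{\mathrm{gen}}=0$ for $i>D$. This is the main theorem of \cite{CS24}, in the form proved in \cite{Kos21} with no further hypothesis on the maximal ideal.
\item[(b)] $\wH^i_c(\widetilde X)=0$ for $i>D$ \cite[Corollary 4.2.2]{Sch15}; see also \cite{HJ23}. This holds at every tame level, since it passes from a normal subgroup of the tame level to the whole group by the spectral sequence of coinvariants.
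\item[(c)] For a reductive group, the stratum of the Borel--Serre boundary attached to a parabolic subgroup $Q$ has $\wH_c^*$ equal to a finite sum of smooth inductions of $\wH_c^*$ of the Levi quotient. The tame levels that occur are the projections of the groups $Q\cap gK^pg^{-1}$, and spherical Hecke operators act through the unnormalized Satake transform. See \cite[\S3]{NT16} and \cite[\S3]{HJ23}.
\item[(d)] The interior cohomology $H^*_!(X_{M,K}(F),\Fp)$ is a subquotient of $H^*(\partial\widetilde X,\Fp)$ at a compatible level, equivariantly for the Satake transform \cite[\S5.2]{Sch15}. Modulo $p$ this transform is $R\mapsto R^*$.
\item[(e)] If $V$ is an algebraic representation of regular highest weight, then $\fk_{2M}$ kills $H^D_!(\widetilde X,V)$.
\end{enumerate}
We explain (e). Interior cohomology in regular weight is cuspidal \cite{LS04}, so the Hecke action on it is semisimple. Each representation that occurs has a base change to $\GL_{2M}(\A_F)$, by \cite{Shi14} as in the proof of \cite[Theorem 2.3.3]{ACC}. By regularity of the weight, this is an isobaric sum of cuspidal representations. It is compatible with local base change above every prime that either splits in an imaginary quadratic subfield of $F$, or is unramified in $F$ and for the representation. By Definition \ref{def_adm}(3), this covers all primes other than $p$. So the associated system is classical.
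\end{para}

\begin{lemma}\label{lem_unitary}
The ideal $\fk_{2M}^2$ kills $H^*(\partial\widetilde X,\Fp)_{\mathrm{gen}}$ at every neat level.
\end{lemma}

\begin{proof}
Choose an $\cO$-lattice $\mathcal V$ in a representation as in (e), and suppose first that the level acts trivially on $\mathcal V/\varpi$. By (a), the group $H^D(\widetilde X,\mathcal V)_{\mathrm{gen}}$ is torsion-free, and $H^D_c(\widetilde X,\mathcal V)_{\mathrm{gen}}$ surjects onto $H^D_c(\widetilde X,\mathcal V/\varpi)_{\mathrm{gen}}$. So $H^D_!(\widetilde X,\mathcal V/\varpi)_{\mathrm{gen}}$ is a quotient of the torsion-free group $H^D_!(\widetilde X,\mathcal V)_{\mathrm{gen}}$. By (a) and (e), $\fk_{2M}$ kills $H^*_!(\widetilde X,\Fp)_{\mathrm{gen}}$.

A proper Levi subgroup of $\widetilde G$ is a product of groups $\operatorname{Res}\GL_{m_i}$, for $1\le i\le r$ with $r\geq1$, and a unitary group in $2m$ variables, where $m+\sum m_i=M$. By (b), its $\wH^*_c$ vanishes above degree
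\[ fm^2+\sum_i(fm_i^2-1)<D. \]
By (c), we get $\wH^i(\partial\widetilde X)=0$ for $i\ge D$. So in these degrees every class in $\wH^i(\widetilde X)$ is interior. In the remaining degrees the generic part is zero. Thus $\fk_{2M}$ kills $\wH^*(\widetilde X)_{\mathrm{gen}}$, and this group is concentrated in degree $D$.

By Hochschild--Serre, $\fk_{2M}$ kills $H^*(\widetilde X,\Fp)_{\mathrm{gen}}$ at every neat level. Both $\fk_{2M}$ and genericity are stable under duality, so Poincar\'e duality gives the same for $H^*_c$. The long exact sequence of the boundary completes the proof.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Proposition \ref{prop_lift}]
Suppose that $R^*$ is generic at $\ell$. Let $\cH_{2M}(F)$ map to $\cH_M(F)$ by the operation $*$, and let $e_M\in\cH_M(F)$ be the idempotent of the maximal ideals whose image under $*$ is generic at $\ell$. We show by induction on $M$ that a power of $\fk_{2M}$ kills $e_M\mathbf H_M(F)$ and $e_M\wH_{M,c}(F)$. This suffices, because $R$ is cohomological and $R(e_M)=1$.

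Let $M=M_1+\dots+M_r$ with $r>1$. A product of classical systems is classical, and $\widehat\bigotimes_i\mathbf K_{2M_i}$ embeds in a product of rings $\cO$ by means of tuples of classical systems. So multiplication of systems maps $\fk_{2M}$ into the closed ideal generated by the $\fk_{2M_i}$. A factor of a generic system is generic. By induction, a power of $\fk_{2M}$ kills both $e_M\bigotimes_i\wH_{M_i}(F)$ and $e_M\bigotimes_i\wH_{M_i,c}(F)$.

Now apply (c) to $\GL_M$. By the Iwasawa and Bruhat decompositions, we may take $g$ to be a permutation matrix above $\Sigma$ and trivial elsewhere. Each tame level that occurs for a Levi subgroup then contains a conjugate of a product of levels of type $\Sigma$ as a normal subgroup of index prime to $p$. So a power of $\fk_{2M}$ kills the $e_M$-part of the completed boundary cohomology of $\GL_M$. By (d) and Lemma \ref{lem_unitary}, the same is true of the interior cohomology. The long exact sequence of the boundary now gives the claim for $\wH_M(F)$ and $\wH_{M,c}(F)$.
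\end{proof}

\section{Separating the factors of a determinant}

The use of a family of twists to extract one summand of a Galois representation goes back to \cite[\S7]{HLTT} and \cite[\S5.3]{Sch15}. We need a version over finite rings for a single pro-$p$ family. The idempotents in the proof are used in the manner of \cite[Chapter 1]{BC09}.

\subsection{The separation lemma}
Let $A$ be a finite local $\Z_p$-algebra with residue field $k$, and put $B=A\llbracket\cA\rrbracket$. An element of $B$ with non-zero image in the domain $k\llbracket\cA\rrbracket$ is not a zero divisor, as one sees by filtering $A$ by the powers of $\m_A$. Let $G$ be a profinite group, and let $z_0,\dots,z_r\colon G\to\cA\subset B^\times$ be continuous homomorphisms.

\begin{lemma}\label{lem_sep}
Let $D$ be a continuous $B$-valued determinant of $G$, and let $\Phi\subset G$ be a dense subset. Assume the following.
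\begin{enumerate}
\item For $g\in\Phi$, the $z_i(g)$ are pairwise distinct, and $D(X-g)=\prod_iP_{i,g}\otimes z_i(g)$. Here $P_{i,g}\in A[X]$ is monic of degree $n_i$ with unit constant term.
\item For some $g_0\in\Phi$, the polynomial $\prod_iP_{i,g_0}$ splits over $k$ with distinct roots.
\end{enumerate}
Then for each $i$ there is a continuous $A$-valued determinant of $G$ whose characteristic polynomial at each $g\in\Phi$ is $P_{i,g}$.
\end{lemma}

\begin{proof}
Put $\mathcal R=B[G]/\ker D$, and write $\tr$ for the trace of $D$.

\emph{Step 1: the trace form on $\mathcal R$ is non-degenerate.} By Hensel's lemma and the Cayley--Hamilton identity, we have $g_0=\sum_u\lambda_u\varepsilon_u$ in $\mathcal R$, where the $\lambda_u$ are the roots of $D(X-g_0)$ and the $\varepsilon_u$ are orthogonal idempotents with sum $1$. By \cite[Lemma 2.4]{Che14}, the formula $x\mapsto D(x+1-\varepsilon_u)$ defines a determinant on $\varepsilon_u\mathcal R\varepsilon_u$. Its dimension is the multiplicity of $\lambda_u$, which is $1$.

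Let $x\in\varepsilon_u\mathcal R$. The identity $D(1+yy')=D(1+y'y)$ gives
\[ D(1+xy)=D(1+\varepsilon_uxy\varepsilon_u)=1+\tr(xy) \]
for all $y$, after any extension of scalars. If $\tr(x\mathcal R)=0$, it follows that $x$ lies in the kernel of $D$, and so $x=0$. The same conclusion holds for any $x\in\mathcal R$, on writing $x=\sum_u\varepsilon_ux$.

Let $e_i$ be the sum of the $\varepsilon_u$ for which $\lambda_u$ is a root of $P_{i,g_0}\otimes z_i(g_0)$. If $m$ is divisible by $\#A^\times$, then
\begin{equation}\label{eq_power}
g_0^m=\sum_iz_i(g_0)^me_i.
\end{equation}
For any $m_0\ge1$, the sequences $(z_i(g_0)^m)_{m\in m_0\Z}$ are linearly independent over $B$. Indeed, $\cA$ is torsion-free, so their Vandermonde determinant is not a zero divisor.

\emph{Step 2: the function $t_i(g)=z_i(g)^{-1}\tr(e_ig)$ takes values in $A$.} The set of $(g,\theta_0,\dots,\theta_r)\in G\times A^{r+1}$ with $\tr g=\sum_i\theta_iz_i(g)$ is compact. Its projection contains $\Phi$, and so is all of $G$. Over the dense open set $U$ where the $z_i(g)$ are distinct, the $\theta_i=\theta_i(g)$ are unique, and hence locally constant. For $g\in U$ and all sufficiently divisible $m$, equation \eqref{eq_power} gives
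\[ \sum_iz_i(g_0)^m\tr(e_ig)=\tr(g_0^mg)=\sum_iz_i(g_0)^m\theta_i(g)z_i(g). \]
So $t_i=\theta_i$ on $U$. By continuity, $t_i$ takes values in $A$ everywhere. It therefore factors through $G/G_0$ for an open normal subgroup $G_0$, which we may take to be the same for all $i$.

\emph{Step 3: the $e_i$ are central.} For $g,h\in G$ and all sufficiently divisible $m$, we have
\[ \sum_{i'}z_{i'}(g_0)^m\tr(e_ige_{i'}h)=\tr(e_igg_0^mh)=z_i(g_0)^mz_i(gh)t_i(gh). \]
Hence $\tr(e_ige_{i'}h)=0$ for $i'\neq i$, and so $e_ige_{i'}=0$ by Step 1. It follows that $D=\prod_iD_i$, where $D_i$ is a determinant of dimension $n_i$ on $e_i\mathcal R$.

\emph{Step 4: the factors.} If $g\in G_0$, then $x=e_i(z_i(g)^{-1}g-1)$ satisfies $\tr(xh)=z_i(h)(t_i(gh)-t_i(h))=0$ for all $h\in G$. So $x=0$. Thus $D_i\otimes z_i^{-1}$ is a determinant of the finite group $G/G_0$.

Let $Q_{i,g}$ be its characteristic polynomial at $g\in\Phi$. Then
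\[ \prod_iQ_{i,g}\otimes z_i(g)=\prod_iP_{i,g}\otimes z_i(g). \]
Over an algebraic closure of the fraction field of $k\llbracket\cA\rrbracket$, the roots of $Q_{i,g}$ and $P_{i,g}$ are roots of unity, while $z_i(g)/z_{i'}(g)$ is not a root of unity for $i\neq i'$. So the two factorizations agree modulo $\m_A$, and their factors are pairwise coprime there. Such a factorization lifts uniquely to the Artinian local ring $B_{\m_AB}$, which contains $B$. Hence $Q_{i,g}=P_{i,g}$. Composing $D_i\otimes z_i^{-1}$ with the augmentation $B\to A$ gives the required determinant.
\end{proof}

\section{Gaining a power of $p$}

We now combine the previous three sections. We first choose a tame twist that makes the Eisenstein system generic, and then prove a statement that contains both parts of Theorem \ref{thm_intro}.

\subsection{A tame twist}

\begin{lemma}\label{lem_twist}
Let $P$ be a system over $L$ that is generic at $\ell$, and let $T$ be a finite set of primes. After an unramified extension of the coefficients, there are a set $\Sigma'\supset\Sigma$, with $\Sigma'-\Sigma$ disjoint from $T\cup\{\ell\}$, and a character $\chi_0$ of $Z_{\Sigma'}$ of order prime to $p$, such that
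\[ (X-1)\cdot\bigl(\Ind_L^F(P\otimes\chi_0)\bigr)^* \]
is generic at $\ell$.
\end{lemma}

\begin{proof}
At the place of $F$ below $w\mid\ell$, the roots are $1$ and the elements $(\alpha\,\chi_0(\Frob_{\gamma w}))^{s(\gamma)}$, where $\gamma\in\Gamma$ and $\alpha$ is a root of $P_{\gamma w}$. Let $\rho$ be a large prime, and consider the tuples $(\zeta_w)_{w\mid\ell}$ in $\mu_\rho$ as possible values of $\chi_0$. The places $\gamma w$ are distinct, so each possible coincidence between residual roots excludes a proportion at most $1/\rho$ of the tuples. The number of such coincidences does not depend on $\rho$. We may therefore choose a tuple that avoids all of them.

Let $h$ be the class number of $L$, and let $L'$ be its Galois closure over $\Q$. Assume that $\rho\nmid ph[L':\Q]$. Choose a generator $x_w$ of $w^h$ for each $w\mid\ell$. Then $W=\cO_L[1/\ell]^\times\otimes\Z/\rho$ is the direct sum of $\cO_L^\times\otimes\Z/\rho$ and the lines spanned by the $x_w$. No non-trivial element of $W$ becomes a $\rho$-th power in $L'(\mu_\rho)$, whose degree over $L$ is prime to $\rho$.

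By the Chebotarev density theorem, there is a finite set $\Sigma_1$ of primes, completely split in $L'(\mu_\rho)$ and outside $T\cup\Sigma\cup\{\ell,p\}$, such that $W$ injects into $\prod_{u\mid\Sigma_1}k(u)^\times\otimes\Z/\rho$. Choose a character of this product that is trivial on $\cO_L^\times$ and sends $x_w$ to $\zeta_w^h$. It extends to a ray class character $\chi_0$ with values in $\mu_\rho$, and $\chi_0(\Frob_w)=\zeta_w$. The primes in $\Sigma_1$ are allowed, so we can take $\Sigma'=\Sigma\cup\Sigma_1$.
\end{proof}

\subsection{The inductive step}

\begin{theorem}\label{thm_main}
Let $A$ be a local coefficient ring, and let $\fa\subset A$ be a proper closed ideal containing $p$. Let $P$ be a generic automorphic system of degree $n$ over $L$, with values in $A$, whose reduction modulo $\fa$ is cohomological. If $G(2dn+1,j)$ holds, then $P$ is Galois modulo $p^j\fa$.
\end{theorem}

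\begin{proof}
Put $M=dn$ and $N=2M+1$. Suppose that $P$ is generic at $\ell$, and choose $\Sigma'$ and $\chi_0$ as in Lemma \ref{lem_twist}. By Lemma \ref{lem_glue}, we may make an unramified extension of $A$. So we may assume that $\chi_0$ takes values in $A$, and that $P_w$ splits over the residue field for each $w\mid\ell$. Until the last paragraph we work at tame level $\Sigma'$.

\emph{The Eisenstein family.} Put $B=A\llbracket\cA\rrbracket$ and $\overline B=(A/\fa)\llbracket\cA\rrbracket$. Let $\chi$ be the product of $\chi_0$ and the tautological character $a\colon Z_{\Sigma'}\to\cA\subset B^\times$. Put $Q=P\otimes\chi$ and $R=\Ind_L^FQ$. Then
\begin{equation}\label{eq_eis}
(R^*)_L=\prod_{s(\gamma)=1}Q^\gamma\cdot\prod_{s(\gamma)=-1}(Q^\gamma)^\vee.
\end{equation}
By Lemma \ref{lem_aut}, this system is automorphic, and $\Pi=((R^*)_L)^\sharp$ defines a homomorphism $\alpha\colon\T_N(\Sigma')\to B$. It factors through a localization $\T=\T_N(\Sigma')_\m$. By the choice of $\chi_0$, the ideal $\m$ is generic.

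\emph{The classical family.} Let $Y$ be the tautological system over $\mathbf K=\mathbf K_{2M}$. By Lemmas \ref{lem_K} and \ref{lem_aut}, the system $(Y_L)^\sharp$ defines a homomorphism $\beta\colon\T_N(\Sigma')\to\mathbf K$. This system is Galois, being the product of a Galois system and a character.

\emph{The congruence.} By Lemma \ref{lem_coh} and Proposition \ref{prop_smith}, the image of $R$ over $\overline B$ is cohomological. By Proposition \ref{prop_lift}, there is a homomorphism $\varphi\colon\mathbf K\to\overline B$ that takes $Y$ to the image of $R^*$. Hence
\begin{equation}\label{eq_cong}
\varphi\circ\beta=\alpha\bmod\fa\llbracket\cA\rrbracket.
\end{equation}

\emph{The gain.} Regard $\T$ as a direct factor of $\T_N(\Sigma')$, and let $I\subset\T$ be the kernel of $\beta|_\T$. The ring $\T/I$ embeds in a direct factor of $\mathbf K$. It is therefore $p$-torsion-free, and its tautological system is Galois. The system over $\T/p^j$ is Galois by $G(N,j)$. Since $\T/I$ is $p$-torsion-free, we have
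\[ I\cap p^j\T=p^jI. \]
By Lemma \ref{lem_glue}, the system over $\T/p^jI$ is Galois. By \eqref{eq_cong}, we have $\alpha(I)\subset\fa\llbracket\cA\rrbracket$. It follows that $\Pi$ is Galois over $(A/p^j\fa)\llbracket\cA\rrbracket$.

\emph{Separation.} We apply Lemma \ref{lem_sep} over each finite quotient of $A/p^j\fa$. Take $\Phi$ to be the set of Frobenius elements at $\cS_{\Sigma'}$, and $g_0$ to be one of them above $\ell$. The factor of \eqref{eq_eis} indexed by $\gamma$ is the twist by $a_\gamma$ of a system with values in $A$. The extra linear factor of $\Pi$ has coefficients in $A$, because the $a_\gamma$ vanish on $Z_\tors$; we attach the trivial homomorphism to it. The first hypothesis of the lemma holds by the definition of $\cS$, and the second by the choice of $\chi_0$. The factor with $\gamma=1$ shows that $P\otimes\chi_0$, and hence $P$, is Galois over the finite quotient. By Lemma \ref{lem_glue}, $P$ is Galois over $A/p^j\fa$ at level $\Sigma'$.

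Finally, repeat the argument with a set $\Sigma''$ such that $\Sigma'\cap\Sigma''=\Sigma$. The two determinants agree, by the Chebotarev density theorem. The resulting determinant is thus unramified outside $p$ and $\Sigma$, and it has the correct characteristic polynomial at every place of $\cS_{\Sigma'}\cup\cS_{\Sigma''}=\cS_\Sigma$.
\end{proof}

\subsection{Finishing the proofs}

\begin{proof}[Proof of Theorem \ref{thm_intro}]
For (1), apply Theorem \ref{thm_main} with $A=\cO$, $\fa=(\varpi)$ and $P=P_\pi$. Its hypotheses hold by \ref{para_eigen} and Lemma \ref{lem_coh}. For (2), apply it with $A=\T_n(\Sigma)_\m$ and $\fa=(p)$. In this case the requirement that the reduction be cohomological is exactly $S(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_intro}]
Start from the empty statement $G(N_{j+1},0)$. Theorem \ref{thm_intro}(2) gives, in turn,
\[ G(N_j,1),\quad G(N_{j-1},2),\quad\dots,\quad G(N_1,j). \]
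By Theorem \ref{thm_intro}(1), the system $P_\pi$ is Galois modulo $p^j\varpi$. If this holds for every $j$, then $P_\pi$ is Galois over $\cO$, by Lemma \ref{lem_glue}. A continuous determinant over $\cO$ is the determinant of a continuous semisimple representation over $\overline\Q_p$ \cite{Che14}, and this representation is $r_{\pi,\iota}$.
\end{proof}

\end{document}
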